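\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}

\begin{document}

\title{An Elementary Proof of the Capacity Scaling Law for Finite Antenna MIMO Amplify-and-Forward Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the capacity scaling law of Simmons, Coon and Warsi for $n$-hop amplify-and-forward (AF) relay networks with $d$ antennas per node. The law states that the signal-to-noise ratio (SNR) and the capacity of the $i$th eigenchannel almost surely have exponential rate $\min\{0,2\lambda_i\}$, where $\lambda_i$ is the $i$th Lyapunov exponent of the network. We make every hop triangular and bound the entries of the resulting products term by term. This one estimate shows that the signal and noise covariances are simultaneously diagonal up to subexponential factors, after which the law can be read off. The only tools are Gram--Schmidt orthogonalization, the scalar strong law of large numbers and the min--max formula for eigenvalues. No ergodic theory is required, and the existence and values of the Lyapunov exponents come out of the same argument. As applications, we treat the transmit power, non-Rayleigh fading and the speed of convergence.
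\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that a source reaches its destination over $n$ multiple-input multiple-output (MIMO) hops, and that each relay simply rescales and retransmits what it hears. The signal is then multiplied by $n$ random matrices, while the noise that enters at the $l$th node is multiplied by the last $n-l$ of them. To find the end-to-end SNRs, one must therefore compare a single matrix product with a sum of $n$ overlapping products.

Much of the work on such networks lets the number of antennas tend to infinity. In \cite{WW}, it was shown in this regime that the relay clusters must grow at least linearly with the number of hops if a positive fraction of the spatial degrees of freedom is to survive. Capacity and precoding for noiseless relays were studied in \cite{FZDG}, and noisy relays were analyzed in \cite{GVR}. For a \emph{fixed} number of antennas, it was shown by Simmons, Coon and Warsi \cite[Theorem 2]{SCW} that the SNR and capacity of the $i$th eigenchannel have exponential rate $\min\{0,2\lambda_i\}$. This is the theorem that we reprove.

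The only earlier proof known to us is the one in \cite{SCW}. Its upper bound combines the multiplicative ergodic theorem \cite{Ose,Arn} with the dual Lidskii inequality. Its lower bound inverts the SNR matrix and relates it, through equalities in distribution, to an auxiliary $(d+1)$-dimensional backward random dynamical system (RDS) containing adaptively chosen signs. That system is handled by a separate theorem on affine RDSs, which rests in turn on the Oseledets filtration and on a theorem of Key \cite{Key}. The values of the exponents are imported from \cite{For}. Our proof uses none of these ingredients.

The devices that we do use have a long history. Unitary reduction to triangular form goes back to Perron, and the principle that the diagonal of a triangular system determines its exponents goes back to Lyapunov; see \cite{BP}, and \cite{Pin,Key} for random products. The law of the triangular factor of a Gaussian matrix is the Bartlett decomposition (see \cite{Goo} for the complex case). The Lyapunov exponents of Gaussian products were obtained from rotational invariance by Newman \cite{New} and, for complex matrices, by Forrester \cite{For}. The work closest in method concerns Kalman filtering. In \cite{Boc}, the eigenvalues of the error covariance are bounded from above in terms of Lyapunov exponents. In \cite{GCB}, accumulated model noise is studied in a moving QR basis through the rows of triangular products, whose growth for a fixed terminal time is deduced from Oseledets' theorem. Our contribution is to notice that a direct bound on these rows, uniform over all starting nodes, determines both covariance matrices of the relay network from both sides, and so gives the whole of \cite[Theorem 2]{SCW}.

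\subsection{Notation and Definitions}

Matrices are $d\times d$ and boldface. We write $\bA^\dagger$ for the conjugate transpose, $\|\bA\|$ and $\|\bA\|_F$ for the operator and Frobenius norms, and $\mathcal E_i(\bA)$ for the $i$th largest eigenvalue. The relation $\bA\preceq\bB$ means that $\bB-\bA$ is positive semidefinite. The digamma function is $\psi$, and $\log^+x:=\max\{0,\log x\}$. Partial products of any matrix sequence are written
\begin{equation}
\bA_{n,l}:=\bA_n\cdots\bA_{l+1}\quad(0\le l<n),\qquad \bA_{n,n}:=\bI .
\end{equation}
For sequences of positive definite matrices, or of positive numbers, $\bA_n\doteq\bB_n$ means that
\begin{equation}
e^{-\epsilon_n}\bB_n\preceq\bA_n\preceq e^{\epsilon_n}\bB_n\quad\text{for some }\epsilon_n=o(n).
\end{equation}
If the sequences are random, $\epsilon_n$ may depend on the realization. As in \cite{SCW}, $f(n)=\Theta_{\mathbb P}(g(n))$ means that $\mathbb P[\,|\log(f(n)/g(n))|\le h(n)\,]\to1$ for some deterministic $h(n)=o(n)$.

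\subsection{Paper Layout}

The model is recalled in Section \ref{sec:model}, and the results are summarized in Section \ref{sec:key}. Section \ref{sec:rds} contains our two lemmas and Section \ref{sec:cap} the main theorem. Applications and conclusions follow in Sections \ref{sec:app} and \ref{sec:conc}. The three appendices make up the entire proof of the main theorem.

\section{System Model}\label{sec:model}

We work with the model of \cite{SCW}. Nodes $0,\dots,n$ have $d\ge1$ antennas each. The channel of the $j$th hop is $\bH_j=\sqrt{\mu_j}\,\bG_j$, where $\mu_j>0$ and the entries of $\bG_1,\bG_2,\dots$ are independent $\mathcal{CN}(0,1)$ variables. The source emits a zero-mean vector $X_0$ of average power $p_0$, and node $j$ emits
\begin{equation}\label{eq:X}
X_j=\alpha_j(\bH_jX_{j-1}+V_j),\qquad V_j\sim\mathcal{CN}(0,n_0\bI),\quad n_0>0 .
\end{equation}
The source vector, the channels and the noise vectors are mutually independent. Given power levels $p_j>0$ with $\lim_{n}\frac1n\log(p_n/p_0)<\infty$, the gains for fixed-gain and variable-gain relaying are, respectively,
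\begin{equation}\label{eq:gains}
\alpha_j^2=\frac{p_j}{p_{j-1}d\mu_j+dn_0}
\qquad\text{and}\qquad
\alpha_j^2=\frac{p_j}{\frac{p_{j-1}}{d}\|\bH_j\|_F^2+dn_0}.
\end{equation}

\begin{definition}
Put $\bA_j:=\alpha_j\bH_j$. The signal and noise covariance matrices of \cite[Fact 1]{SCW} are
\begin{equation}\label{eq:cov}
\bR_{\mathcal I,n}:=p_0\,\bA_{n,0}\bA_{n,0}^\dagger,\qquad
\bR_{\mathcal N,n}:=n_0\sum_{l=1}^n\bA_{n,l}\bA_{n,l}^\dagger .
\end{equation}
The SNR and the capacity of the $i$th eigenchannel are
\begin{equation}
\gamma_{n,i}:=\mathcal E_i\big(\bR_{\mathcal I,n}\bR_{\mathcal N,n}^{-1}\big),\qquad
c_{n,i}:=\log(1+\gamma_{n,i}),
\end{equation}
and the $i$th Lyapunov exponent of the network is
\begin{equation}\label{eq:lyap}
\lambda_{\alpha\bH,i}:=\lim_{n\to\infty}\frac1{2n}\log\mathcal E_i\big(\bA_{n,0}\bA_{n,0}^\dagger\big).
\end{equation}
\end{definition}

The form \eqref{eq:lyap} of the exponents is the one given in \cite[Fact 2]{SCW}; we shall prove that the limit exists. As in \cite[Lemma 2]{SCW}, the network is taken to have an almost sure average logarithmic gain
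\begin{equation}\label{eq:L}
L:=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\log(\alpha_j^2\mu_j).
\end{equation}
We take $L$ to be finite. Remark \ref{rem:L} explains why these conventions lose nothing. The proof of the main theorem uses no property of the positive numbers $\alpha_j$ other than \eqref{eq:L}. In particular, they may depend on the channels in any way, so the two rules in \eqref{eq:gains} are handled together.\footnote{If the covariances of $X_n/\alpha_n$ are computed directly from \eqref{eq:X} for a white input, then $\bH_j$ is paired in \eqref{eq:cov} with $\alpha_{j-1}$ instead of $\alpha_j$, where $\alpha_0:=d^{-1/2}$. As the gains are arbitrary, the proof covers this convention too. The shift leaves $L$ unchanged whenever $\log\alpha_n=o(n)$.}

\section{Key Results}\label{sec:key}

The argument consists of three steps.
\begin{itemize}
\item In Lemma \ref{lem:qr}, we choose an orthonormal basis at each node so that all hops become upper triangular. The $i$th diagonal entry of their product is a product of scalars, and its growth rate $\lambda_i$ is given by the law of large numbers.
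\item In Lemma \ref{lem:cov}, which is deterministic, we show that in these bases
\[
\text{signal covariance}\doteq\operatorname{diag}\big(e^{2n\lambda_i}\big),\qquad
\text{noise covariance}\doteq\operatorname{diag}\big(1+e^{2n\lambda_i}\big).
\]
\item In Theorem \ref{thm:main}, we take the quotient and obtain $c_{n,i}\doteq\gamma_{n,i}\doteq e^{2n\lambda_i}/(1+e^{2n\lambda_i})$.
\end{itemize}
Three by-products are also recorded: the transmit power law (Corollary \ref{cor:power}), an extension to stationary ergodic fading (Corollary \ref{cor:fading}), and a bound on the error term (Corollary \ref{cor:rate}). The main theorem does not depend on them.

\section{Random Dynamical Systems}\label{sec:rds}

In this section, we first recall two classical facts, and then give the estimate on which the paper rests.

\subsection{Preliminary Results}

\begin{fact}\label{fact:cf}
If $\bS$ is Hermitian and $\bN$ is positive definite, then
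\begin{equation}
\mathcal E_i(\bS\bN^{-1})=\max_{\dim\mathcal V=i}\ \min_{0\ne X\in\mathcal V}\frac{X^\dagger\bS X}{X^\dagger\bN X},
\end{equation}
where $\mathcal V$ ranges over subspaces of $\mathbb C^d$. This is the Courant--Fischer formula \cite{HJ} applied to $\bN^{-1/2}\bS\bN^{-1/2}$.
\end{fact}

\begin{definition}\label{def:tri}
A sequence $\bT_1,\bT_2,\dots$ of upper triangular matrices with positive diagonal entries is a \emph{triangular system with rates} $\lambda_1\ge\dots\ge\lambda_d$ if the $\lambda_i$ are real and
\begin{equation}\label{eq:tri}
\sum_{j=1}^n\log(\bT_j)_{ii}=n\lambda_i+o(n)\quad(1\le i\le d),\qquad \log^+\|\bT_n\|=o(n).
\end{equation}
\end{definition}

The following lemma is the standard Gaussian computation \cite{Goo,New,For}. We include its proof for completeness.

\begin{lemma}\label{lem:qr}
Almost surely, $\bA_j=\bQ_j\bT_j\bQ_{j-1}^\dagger$ for all $j\ge1$, where the $\bQ_j$ are unitary and $(\bT_j)$ is a triangular system with rates
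\begin{equation}\label{eq:lambda}
\lambda_i=\tfrac12\big(L+\psi(d-i+1)\big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{ap:qr}.
\end{IEEEproof}

\subsection{On the Covariance Matrices of Triangular Systems}

\begin{lemma}\label{lem:cov}
Let $(\bT_j)$ be a triangular system with rates $\lambda_1\ge\dots\ge\lambda_d$, and let $\bD_n:=\operatorname{diag}(e^{2n\lambda_1},\dots,e^{2n\lambda_d})$. Then
\begin{equation}\label{eq:SN}
\bS_n:=\bT_{n,0}\bT_{n,0}^\dagger\doteq\bD_n,\qquad
\bN_n:=\sum_{l=1}^n\bT_{n,l}\bT_{n,l}^\dagger\doteq\bI+\bD_n .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{ap:cov}.
\end{IEEEproof}

\section{Capacity and Power Scaling}\label{sec:cap}

We can now state \cite[Theorem 2]{SCW}, together with the evaluation of the exponents from \cite[Lemma 2]{SCW}.

\begin{theorem}\label{thm:main}
Let $1\le i\le d$. For both fixed-gain and variable-gain relaying, the Lyapunov exponent $\lambda_{\alpha\bH,i}$ almost surely exists and equals the number $\lambda_i$ in \eqref{eq:lambda}. Moreover, with $\lambda_{\gamma,i}:=\min\{0,2\lambda_{\alpha\bH,i}\}$:
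\begin{description}
\item[\emph{A.}] $\frac1n\log\gamma_{n,i}\to\lambda_{\gamma,i}$ almost surely, and $\gamma_{n,i}=\Theta_{\mathbb P}(e^{n\lambda_{\gamma,i}})$.
\item[\emph{B.}] $\frac1n\log c_{n,i}\to\lambda_{\gamma,i}$ almost surely, and $c_{n,i}=\Theta_{\mathbb P}(e^{n\lambda_{\gamma,i}})$.
\end{description}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{ap:main}.
\end{IEEEproof}

The companion law of \cite{SCW} for the transmit power is obtained by taking traces in Lemma \ref{lem:cov}.

\begin{corollary}\label{cor:power}
If $\log\alpha_n=o(n)$ almost surely, then $\frac1n\log\|X_n\|^2\to\max\{0,2\lambda_1\}$ almost surely.
\end{corollary}
\begin{IEEEproof}
Condition on the channels. By \eqref{eq:X}, $X_n=\bA_{n,0}X_0+Z_n$, where $Z_n:=\sum_{l=1}^n\alpha_l\bA_{n,l}V_l$ is circularly symmetric Gaussian and independent of $X_0$. Since $\max_{l\le n}|\log\alpha_l|=o(n)$, Lemmas \ref{lem:qr} and \ref{lem:cov} give
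\[
s_n:=\mathbb E\|Z_n\|^2\doteq\operatorname{tr}\bN_n\doteq1+e^{2n\lambda_1},\qquad
\mathbb E\|X_n\|^2\le p_0\operatorname{tr}\bS_n+s_n\doteq s_n .
\]
By Markov's inequality, $\|X_n\|^2>n^2\,\mathbb E\|X_n\|^2$ has probability at most $1/n^2$. Some coordinate of $Z_n$ has variance at least $s_n/d$, and hence density at most $d/(\pi s_n)$, so $\|X_n\|^2<s_n/n^2$ has probability at most $d/n^2$. The Borel--Cantelli lemma gives $\|X_n\|^2\doteq s_n$.
\end{IEEEproof}

\subsection{A Brief Discussion of Theorem \ref{thm:main}}

In the triangular coordinates, the $i$th stream receives interference only from streams $k>i$, and these grow no faster than it does. To exponential order it therefore behaves like a scalar relay chain with gain $e^{\lambda_i}$ per hop. If $\lambda_i<0$, the noise added at the last node has the largest exponential order, and the SNR decays with the signal. If $\lambda_i>0$, the noise added at the first relay has the largest order, and it is amplified as much as the signal. These are the two terms of $\bI+\bD_n$. The proof needs no separate treatment of these cases, or of the boundary case $\lambda_i=0$.

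\begin{remark}\label{rem:L}
The conventions on \eqref{eq:L} do not weaken the theorem. First,
\[
\log|\det\bA_{n,0}|^2=d\sum_{j=1}^n\log(\alpha_j^2\mu_j)+\sum_{j=1}^n\log|\det\bG_j|^2,
\]
so, by the strong law, $L$ exists whenever the exponents \eqref{eq:lyap} do. Second, the rules \eqref{eq:gains} bound $\alpha_j^2\mu_j$ by $p_j/(dp_{j-1})$ and $dp_j/(p_{j-1}\|\bG_j\|_F^2)$, respectively, so the growth condition on $p_n$ rules out $L=+\infty$. Finally, if $L=-\infty$, then $\bR_{\mathcal N,n}\succeq n_0\bI$ gives
\[
c_{n,i}\le\gamma_{n,i}\le\frac{p_0}{n_0}\|\bA_{n,0}\|^2\le\frac{p_0}{n_0}\prod_{j=1}^n\alpha_j^2\mu_j\|\bG_j\|_F^2 ,
\]
and the almost sure limits in Theorem \ref{thm:main} all hold with the value $-\infty$.
\end{remark}

\section{Applications of Lemma \ref{lem:cov}}\label{sec:app}

Lemma \ref{lem:cov} involves no probability, and the constants in its proof are explicit. We now draw one consequence from each of these features.

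\subsection{Other Fading Distributions}

Rayleigh fading is used only in Lemma \ref{lem:qr}. For other distributions, that lemma can be replaced by the multiplicative ergodic theorem, which appears nowhere else in this paper.

\begin{fact}[\cite{Ose,Rag,Arn}]\label{fact:met}
Let $(\bG_j)$ be a stationary ergodic sequence of invertible matrices with $\mathbb E\log^+\|\bG_1^{\pm1}\|<\infty$. There are real constants $\theta_1\ge\dots\ge\theta_d$ with sum $\mathbb E\log|\det\bG_1|$ and, almost surely, an orthonormal basis $U_1,\dots,U_d$ such that $\frac1n\log\|\bG_{n,0}U_i\|\to\theta_i$ for each $i$.
\end{fact}

\begin{corollary}\label{cor:fading}
If $(\bG_j)$ is as in Fact \ref{fact:met} and $L$ is finite, then Theorem \ref{thm:main} holds with $\lambda_i=L/2+\theta_i$. The exponents need not be distinct.
\end{corollary}
\begin{IEEEproof}
Start from $\bQ_0:=[U_1\cdots U_d]$ and take successive QR factorizations $\bA_j\bQ_{j-1}=\bQ_j\bT_j$. Then
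\[
(\bT_{n,0})_{ii}\le\|\bA_{n,0}U_i\|\doteq e^{n\lambda_i}.
\]
By Birkhoff's theorem, the product of the left sides over $i$ is $|\det\bA_{n,0}|\doteq\prod_ie^{n\lambda_i}$. Hence $(\bT_{n,0})_{ii}\doteq e^{n\lambda_i}$ for every $i$. Birkhoff's theorem and \eqref{eq:L} also give $\log^+\|\bT_n\|=o(n)$. Thus \eqref{eq:tri} holds, and Appendix \ref{ap:main} applies without change.
\end{IEEEproof}

\subsection{Speed of Convergence}

\begin{corollary}\label{cor:rate}
In the Rayleigh model, suppose that $p_j$ and $\mu_j$ do not depend on $j$. For either rule in \eqref{eq:gains}, almost surely both $\log\gamma_{n,i}$ and $\log c_{n,i}$ equal $n\lambda_{\gamma,i}+O(\sqrt{n\log\log n})$.
\end{corollary}
\begin{IEEEproof}
The bounds in Appendices \ref{ap:cov} and \ref{ap:main} give an error $O(h_n+\log n)$, where $h_n$ is defined at \eqref{eq:h}. Here $\alpha_j$ is a fixed bounded function of $\|\bG_j\|_F=\|\bB_j\|_F$, in the notation of Appendix \ref{ap:qr}. Consequently the $\bT_j$ are i.i.d., $\log(\bT_1)_{kk}$ has mean $\lambda_k$ and finite variance, and $\log^+\|\bT_n\|=O(\log n)$. By the law of the iterated logarithm \cite{HW}, sums of $n$ centered i.i.d.\ variables of finite variance are almost surely $O(\sqrt{n\log\log n})$. The same is therefore true of $h_n$.
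\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We have reproved the capacity scaling law of \cite{SCW} by elementary means. Once the law of large numbers has been applied to the triangularized hops, the rest of the argument takes place on a single realization of the channels. One entrywise estimate bounds both covariance matrices from above. A determinant bounds the signal covariance from below, and the first and last noise sources bound the noise covariance from below. Together, these reduce the network, to exponential order, to $d$ parallel scalar relay chains.

\appendices

\section{Proof of Lemma \ref{lem:qr}}\label{ap:qr}

Almost surely, every $\bG_j$ is invertible. Put $\bQ_0:=\bI$ and apply Gram--Schmidt recursively to write
\[
\bG_j\bQ_{j-1}=\bQ_j\bB_j ,
\]
with $\bQ_j$ unitary and $\bB_j$ upper triangular with positive diagonal. Then $\bT_j:=\alpha_j\sqrt{\mu_j}\,\bB_j$ satisfies $\bA_j=\bQ_j\bT_j\bQ_{j-1}^\dagger$.

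The matrix $\bQ_{j-1}$ is determined by $\bG_1,\dots,\bG_{j-1}$. Conditionally on these, $\bG_j\bQ_{j-1}$ has independent $\mathcal{CN}(0,1)$ entries, by unitary invariance. Hence the $\bB_j$ are i.i.d. The entry $(\bB_j)_{ii}$ is the distance of the $i$th column of $\bG_j\bQ_{j-1}$ from the span of the preceding $i-1$ columns. Its square is thus a sum of $d-i+1$ independent unit-mean exponential variables. The logarithm of this gamma variable is integrable, with mean $\psi(d-i+1)$.

The strong law of large numbers and \eqref{eq:L} now give the first condition in \eqref{eq:tri}, with the rates \eqref{eq:lambda}. These decrease with $i$ because $\psi$ is increasing. For the second condition, recall that a sequence whose averages have a finite limit is $o(n)$. This applies to $\log(\alpha_n^2\mu_n)$ by \eqref{eq:L}, and to $\|\bB_n\|_F^2=\|\bG_n\|_F^2$ by the strong law. Therefore $\log^+\|\bT_n\|=o(n)$. \hfill$\blacksquare$

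\section{Proof of Lemma \ref{lem:cov}}\label{ap:cov}

\subsection{A Bound on All Partial Products}

Let $h_n\ge0$ be the largest of the numbers
\begin{equation}\label{eq:h}
\Big|\sum_{j=1}^m\log(\bT_j)_{kk}-m\lambda_k\Big|\quad\text{and}\quad\log\|\bT_m\|-\lambda_d
\qquad(1\le m\le n,\ 1\le k\le d).
\end{equation}
The running maximum of an $o(n)$ sequence is $o(n)$, so $h_n=o(n)$ by \eqref{eq:tri}. For $0\le l<n$, triangularity gives
\[
(\bT_{n,l})_{ik}=\sum_{i=i_n\le i_{n-1}\le\dots\le i_l=k}\ \prod_{j=l+1}^n(\bT_j)_{i_j,i_{j-1}} .
\]
The sum has at most $n^d$ terms, since the intermediate indices, of which there are fewer than $n$, are determined by the number of times that each of $1,\dots,d$ occurs among them. In each term, the $n-l$ factors split into at most $d$ runs of consecutive diagonal entries and at most $d-1$ off-diagonal entries.
\begin{itemize}
\item A run of $r$ entries in position $(q,q)$ has $q\ge i$. Its logarithm is a difference of two of the partial sums in \eqref{eq:h}, so the run is at most $e^{r\lambda_q+2h_n}\le e^{r\lambda_i+2h_n}$.
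\item An off-diagonal entry has modulus at most $e^{\lambda_d+h_n}\le e^{\lambda_i+h_n}$.
\end{itemize}
Hence $|(\bT_{n,l})_{ik}|\le n^de^{3dh_n}e^{(n-l)\lambda_i}$, which is also true for $l=n$. With $\kappa_n:=d^2n^{2d}e^{6dh_n}=e^{o(n)}$, it follows that $\|\bD_{n-l}^{-1/2}\bT_{n,l}\|_F^2\le\kappa_n$, and so
\begin{equation}\label{eq:key}
\bT_{n,l}\bT_{n,l}^\dagger\preceq\kappa_n\bD_{n-l}\qquad(0\le l\le n).
\end{equation}

\subsection{The Signal}

By \eqref{eq:key} with $l=0$, every eigenvalue of $\bD_n^{-1/2}\bS_n\bD_n^{-1/2}$ is at most $\kappa_n$. Since $\det\bS_n=\prod_k\prod_{j\le n}(\bT_j)_{kk}^2$, the product of these eigenvalues is at least $e^{-2dh_n}\ge\kappa_n^{-1}$. Each of them is therefore at least $\kappa_n^{-d}$, that is,
\begin{equation}\label{eq:S}
\kappa_n^{-d}\bD_n\preceq\bS_n\preceq\kappa_n\bD_n .
\end{equation}

\subsection{The Noise}

We have $\bD_m\preceq\bI+\bD_n$ for $0\le m\le n$, so summing \eqref{eq:key} over $l$ gives $\bN_n\preceq n\kappa_n(\bI+\bD_n)$. In the other direction, keeping only the term $l=n$ of $\bN_n$, or only the term $l=1$, gives
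\begin{equation}\label{eq:ends}
\bI\preceq\bN_n,\qquad
\bS_n=\bT_{n,1}\bT_1\bT_1^\dagger\bT_{n,1}^\dagger\preceq\|\bT_1\|^2\,\bN_n .
\end{equation}
Together with \eqref{eq:S}, this yields $\bI+\bD_n\preceq(1+\kappa_n^d\|\bT_1\|^2)\bN_n$. Both relations in \eqref{eq:SN} follow. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:main}}\label{ap:main}

Fix a realization for which the conclusion of Lemma \ref{lem:qr} holds. The unitary factors telescope, $\bA_{n,l}=\bQ_n\bT_{n,l}\bQ_l^\dagger$, and so
\[
\bR_{\mathcal I,n}=p_0\,\bQ_n\bS_n\bQ_n^\dagger,\qquad \bR_{\mathcal N,n}=n_0\,\bQ_n\bN_n\bQ_n^\dagger .
\]
Lemma \ref{lem:cov} and Fact \ref{fact:cf} (with $\bN=\bI$) give $\mathcal E_i(\bA_{n,0}\bA_{n,0}^\dagger)=\mathcal E_i(\bS_n)\doteq e^{2n\lambda_i}$. Thus $\lambda_{\alpha\bH,i}$ exists and equals $\lambda_i$.

\subsection{First Statement}

By Lemma \ref{lem:cov}, replacing $(\bS_n,\bN_n)$ with $(\bD_n,\bI+\bD_n)$ changes the quotient in Fact \ref{fact:cf} by a factor $e^{o(n)}$, uniformly in $X$. Therefore
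\[
\gamma_{n,i}=\frac{p_0}{n_0}\,\mathcal E_i(\bS_n\bN_n^{-1})
\doteq\mathcal E_i\big(\bD_n(\bI+\bD_n)^{-1}\big)
=\frac{e^{2n\lambda_i}}{1+e^{2n\lambda_i}}
\doteq e^{n\min\{0,2\lambda_i\}} .
\]
So $z_n:=\frac1n\log\gamma_{n,i}-\lambda_{\gamma,i}$ tends to $0$ almost surely. By dominated convergence, $\delta_n:=(\mathbb E\min\{1,|z_n|\})^{1/2}\to0$, and by Markov's inequality, $\mathbb P[|z_n|>\delta_n]\le\delta_n$. This is the $\Theta_{\mathbb P}$ assertion, with $h(n)=n\delta_n$.

\subsection{Second Statement}

By \eqref{eq:ends} and Fact \ref{fact:cf}, $\gamma_{n,i}\le g:=(p_0/n_0)\|\bT_1\|^2$ for all $n$. Since $x/(1+x)\le\log(1+x)\le x$ for $x\ge0$,
\[
\frac{\gamma_{n,i}}{1+g}\le c_{n,i}\le\gamma_{n,i}.
\]
Hence $c_{n,i}\doteq\gamma_{n,i}$, which gives the almost sure limit. The $\Theta_{\mathbb P}$ assertion follows from it as before. \hfill$\blacksquare$

\begin{thebibliography}{99}

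\bibitem{WW} J. Wagner and A. Wittneben, ``On the distortion of the eigenvalue spectrum in MIMO amplify-and-forward multi-hop channels,'' arXiv:0708.3567, 2007.

\bibitem{FZDG} N. Fawaz, K. Zarifi, M. Debbah, and D. Gesbert, ``Asymptotic capacity and optimal precoding in MIMO multi-hop relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011; arXiv:0906.0037.

\bibitem{GVR} M. A. Girnyk, M. Vehkaper\"a, and L. K. Rasmussen, ``Asymptotic performance analysis of a $K$-hop amplify-and-forward relay MIMO channel,'' arXiv:1410.5716, 2014.

\bibitem{SCW} D. Simmons, J. P. Coon, and N. Warsi, ``Capacity and power scaling laws for finite antenna MIMO amplify-and-forward relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1508.01773.

\bibitem{Ose} V. I. Oseledets, ``A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems,'' \emph{Trans. Moscow Math. Soc.}, vol. 19, pp. 197--231, 1968.

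\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}. Springer, 1998.

\bibitem{Key} E. S. Key, ``Lyapunov exponents for matrices with invariant subspaces,'' \emph{Ann. Probab.}, vol. 16, pp. 1721--1728, 1988.

\bibitem{For} P. J. Forrester, ``Lyapunov exponents for products of complex Gaussian random matrices,'' \emph{J. Stat. Phys.}, vol. 151, pp. 796--808, 2013; arXiv:1206.2001.

\bibitem{BP} L. Barreira and Ya. B. Pesin, \emph{Lyapunov Exponents and Smooth Ergodic Theory}. Amer. Math. Soc., 2002.

\bibitem{Pin} S. Pincus, ``Strong laws of large numbers for products of random matrices,'' \emph{Trans. Amer. Math. Soc.}, vol. 287, pp. 65--89, 1985.

\bibitem{Goo} N. R. Goodman, ``Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction),'' \emph{Ann. Math. Statist.}, vol. 34, pp. 152--177, 1963.

\bibitem{New} C. M. Newman, ``The distribution of Lyapunov exponents: Exact results for random matrices,'' \emph{Commun. Math. Phys.}, vol. 103, pp. 121--126, 1986.

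\bibitem{Boc} M. Bocquet, K. S. Gurumoorthy, A. Apte, A. Carrassi, C. Grudzien, and C. K. R. T. Jones, ``Degenerate Kalman filter error covariances and their convergence onto the unstable subspace,'' \emph{SIAM/ASA J. Uncertain. Quantif.}, vol. 5, pp. 304--333, 2017; arXiv:1604.02578.

\bibitem{GCB} C. Grudzien, A. Carrassi, and M. Bocquet, ``Asymptotic forecast uncertainty and the unstable subspace in the presence of additive model error,'' \emph{SIAM/ASA J. Uncertain. Quantif.}, vol. 6, 2018; arXiv:1707.08334.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. Cambridge Univ. Press, 2013.

\bibitem{Rag} M. S. Raghunathan, ``A proof of Oseledec's multiplicative ergodic theorem,'' \emph{Israel J. Math.}, vol. 32, pp. 356--362, 1979.

\bibitem{HW} P. Hartman and A. Wintner, ``On the law of the iterated logarithm,'' \emph{Amer. J. Math.}, vol. 63, pp. 169--176, 1941.

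\end{thebibliography}

\end{document}
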